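\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}_0(\mathbb{D})}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title{The Beurling--Riemann mapping theorem\\ for arbitrary direction-dependent data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Beurling--Riemann mapping theorem provides univalent solutions of the boundary condition $|f'|=\Phi(f)$ when $\Phi$ is positive, continuous and bounded. We let $\Phi$ depend also on the normal of the free boundary, and allow it to be any function with values in $[0,\infty]$ that is bounded away from zero near the base point. We prove that a univalent solution exists if and only if a univalent supersolution exists, and that the smallest univalent supersolution is then a solution. The boundary condition holds for all cluster values, with no exceptional set. We also obtain a largest solution, under a condition that is automatic when $\Phi$ is locally bounded or independent of the normal and that cannot be omitted. For bounded $\Phi$ the largest solution maps onto a Jordan domain, which is smooth if $\Phi$ is smooth and positive. No convexity in the normal variable is assumed.
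\end{abstract}

\section{Introduction}

Write $\D$ for the unit disk, $\T$ for its boundary, and $\HH$ for the class of holomorphic $f:\D\to\C$ with $f(0)=0$ and $f'(0)>0$. The Beurling--Riemann mapping theorem says that for every positive, continuous and bounded function $\Phi$ on $\C$ the problem
\begin{equation}\label{eq:classical}
\lim_{|z|\to1}\big(|f'(z)|-\Phi(f(z))\big)=0
\end{equation}
has a smallest and a largest univalent solution in $\HH$. The theorem is due to Beurling \cite{Beu}. A complete proof was given by Bauer, Kraus, Roth and Wegert \cite[Theorems 2.2, 3.2, 4.7 and 4.8]{BKRW}.

Condition \eqref{eq:classical} prescribes the speed of the boundary curve in terms of its position. We let the speed depend on the direction too, and study the boundary condition
\begin{equation}\label{eq:problem}
|f'(z)|=\Phi\big(f(z),\nu_f(z)\big),\qquad \nu_f(z):=\frac{zf'(z)}{|zf'(z)|},
\end{equation}
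for an \emph{arbitrary} function $\Phi:\C\times\T\to[0,\infty]$. On a smooth boundary $\nu_f$ is the outer normal.

To give \eqref{eq:problem} a meaning, let $\Phi_-$ and $\Phi_+$ be the lower and upper semicontinuous envelopes of $\Phi$. A \emph{boundary triple} of $f\in\HH$ is a limit $(w,\nu,\ell)\in\C\times\T\times[0,\infty]$ of $(f(z_n),\nu_f(z_n),|f'(z_n)|)$, where $|z_n|\to1$ and $f'(z_n)\ne0$. We call $f$ a \emph{subsolution} if all its boundary triples satisfy $\ell\le\Phi_+(w,\nu)$, a \emph{supersolution} if they all satisfy $\ell\ge\Phi_-(w,\nu)$, and a \emph{solution} if it is both. If $\Phi$ is finite and continuous, a bounded $f$ is a solution exactly when the difference of the two sides of \eqref{eq:problem} tends to $0$ uniformly as $|z|\to1$. For bounded $\Phi$ every solution is bounded (Lemma \ref{lem:bounded}), so for Beurling's data we recover \eqref{eq:classical}.

Our main result, Theorem \ref{thm:min}, assumes only that the data do not degenerate at the base point:
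\begin{equation}\label{eq:P}
\Phi_-(0,\nu)>0\quad\text{for all }\nu\in\T. \tag{P}
\end{equation}
It states that \emph{if there is a univalent supersolution, then there is a smallest one, and it is a solution}. This is a necessary and sufficient condition for univalent solvability. The example $\Phi\equiv0$ shows that \eqref{eq:P} cannot simply be dropped. For the largest solution we use the condition
\begin{equation}\label{eq:H}
\text{for each $w\in\C$, the function $\Phi_+(w,\cdot)$ is finite everywhere or identically $\infty$.} \tag{H}
\end{equation}
It holds for all locally bounded $\Phi$ and for all $\Phi$ independent of $\nu$. Under \eqref{eq:H}, \emph{if there are subsolutions below a given univalent supersolution, then there is a largest one, and it is a univalent solution} (Theorem \ref{thm:max}). Without \eqref{eq:H} this is false. For bounded $\Phi$ the largest solution maps onto a Jordan domain (Theorem \ref{thm:jordan}), and for smooth positive $\Phi$ all bounded univalent solutions are smooth on $\overline\D$ (Theorem \ref{thm:reg}).

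Beurling presented his theorem as an instance of a general question, in which the boundary condition is described by the boundary of an open set $K\subset\C^2$. Our results answer this question for the pair $(f,zf')$ and all bounded $K\ni(0,0)$ with starlike fibres: some univalent $f$ satisfies $(f(z),zf'(z))\to\partial K$ (Corollary \ref{cor:K}). In the classical theorem the fibres are disks that vary continuously. The corollary fails for general Jordan fibres.

Earlier extensions of the mapping theorem concern the growth of a continuous $\Phi=\Phi(w)$. Avkhadiev allowed sublinear growth, and Fournier, Kraus and Roth determined all locally univalent solutions for $\Phi=c(1+|w|^2)$; see \cite[Section 3]{FKR} and the references there. \v Cerne and Zajec \cite{CZ} treated unbounded continuous $\Phi$ and more general smooth differential relations, with solutions that need not be univalent. We do not discuss prescribed branching or uniqueness, for which see \cite{BKRW}.

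In terms of the Green's function $u$ of $f(\D)$, problem \eqref{eq:problem} is the Bernoulli condition $|\nabla u|=1/\Phi(w,\nu)$. Perron's method for such conditions is due to Caffarelli \cite{Caf}. Feldman and Smart \cite{FS} showed that discontinuous dependence on $\nu$ arises in a lattice scaling limit, and developed a viscosity theory for it. These methods give viscosity solutions, whose positivity sets need not be simply connected. Recently Abedin, Feldman and Stinson \cite{AFS} described the free boundaries of planar Perron solutions, and proved that the largest subsolution is classical, for positive Lipschitz data independent of $\nu$. Their proof rests on a variational structure that is not available for general $\Phi(w,\nu)$.

The proof in \cite{BKRW} uses the Poisson integral of $\log\Phi(f)$ and the harmonic extension of $\log\Phi$ into the unknown domain. Neither is available here. We keep Beurling's extremal scheme and his reduced intersection, and we use test functions as in viscosity theory. The main step is to compare $u$, at an interior point close to the boundary, with the Green's function of a domain with a nearly flat corner. The difference has a saddle point and hence two positivity components, and we confine one of them to a small neighborhood of the corner. Saddle point arguments are classical in the plane, for instance in the Rad\'o--Kneser--Choquet theorem; see also Savin \cite{Sav}.

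Section \ref{sec:super} characterizes univalent supersolutions by test functions. Section \ref{sec:cut} shows that one which is not a solution can be made smaller. The theorems on solutions follow in Section \ref{sec:sol}, and the Appendix contains two counterexamples.

\section{Univalent supersolutions}\label{sec:super}

Throughout, $\Omega$ is a simply connected domain with $0\in\Omega\ne\C$. We denote its Riemann map by $g\in\HH$ and its Green's function by $u=-\log|g^{-1}|$. Extended by zero, $u$ is continuous and subharmonic in $\C\setminus\{0\}$. We regard gradients as complex numbers, and to a vector $q\neq0$ at a point $w$ we attach the triple
\[
\tau(w,q):=\big(w,\,-q/|q|,\,1/|q|\big).
\]
Since $\nabla u(g(z))=-1/\overline{zg'(z)}$, we have $\tau(w,\nabla u(w))=(g(z),\nu_g(z),|zg'(z)|)$ for $w=g(z)$. So the boundary triples of $g$ are the limits of $\tau(w,\nabla u(w))$ as $w\in\Omega$ tends to a point of $\partial\Omega$.

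\begin{definition}
A \emph{test function} for $\Omega$ at $x\in\partial\Omega$ is a $C^2$ function $\psi$ near $x$ with $\psi\le u$, $\psi(x)=0$ and $\nabla\psi(x)\ne0$. We then call $\tau(x,\nabla\psi(x))$ a \emph{contact triple}. The domain $\Omega$ is \emph{admissible} if $\ell\ge\Phi_-(x,\nu)$ for all its contact triples $(x,\nu,\ell)$.
\end{definition}

\begin{theorem}\label{thm:super}
Let $\Phi:\C\times\T\to[0,\infty]$ be arbitrary.
\begin{itemize}
\item[(a)] If $g$ is a univalent supersolution, then $g(\D)$ is admissible.
\item[(b)] Let $A\ni0$ be open and connected. If some admissible domain contains $A$, then there is a smallest admissible domain containing $A$.
\item[(c)] If \eqref{eq:P} holds, all admissible domains contain a fixed disk about $0$.
\item[(d)] The Riemann map of an admissible domain is a supersolution.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a), (b) and (c)]
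Let $\psi$ be a test function at $x$ with contact triple $(x,\nu,\ell)$, and let $0<\theta<1$. Put $\tilde\psi=\theta\psi+C\psi^2-|w-x|^2$ with $C$ large. On a small closed disk $B$ about $x$, with $0\notin B$, we have
\begin{equation}\label{eq:strict}
u-\tilde\psi\ge|w-x|^2,\qquad \Delta\tilde\psi>0,\qquad \nabla\tilde\psi\ne0 .
\end{equation}

(a) For small $s>0$ let $x_s$ minimize $u-\tilde\psi$ over the compact set $B\cap\{\tilde\psi\ge s\}\subset\Omega$. The minimum tends to $0$ with $s$, so $x_s\to x$. Since $u-\tilde\psi$ is strictly superharmonic there, $\tilde\psi(x_s)=s$. Hence $\nabla u(x_s)=\lambda_s\nabla\tilde\psi(x_s)$ with $\lambda_s\ge1$. Letting $s\to0$ we obtain a boundary triple $(x,\nu,\ell')$ with $\ell'\le\ell/\theta$. Thus $\Phi_-(x,\nu)\le\ell/\theta$, and we let $\theta\to1$.

(b) Let $\Omega_1,\Omega_2\supset A$ be admissible. The component of $\Omega_1\cap\Omega_2$ containing $A$ is simply connected, its boundary lies in $\partial\Omega_1\cup\partial\Omega_2$, and its Green's function is at most that of either domain. Each of its test functions is therefore one for $\Omega_1$ or $\Omega_2$, so it is admissible.

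Consequently there is a decreasing sequence of admissible domains $\Omega_k\supset A$ for which $g_k'(0)$ tends to the infimum over all admissible domains containing $A$. By Carath\'eodory's kernel theorem, $g_k$ converges locally uniformly to the Riemann map of a domain $\Omega$ with $A\subset\Omega\subset\Omega_k$. Let $\psi$ be a test function for $\Omega$ at $x$. Then $u_k(x)\to0$, for otherwise $x=g_k(z_k)$ with $\sup|z_k|<1$, and $x\in\Omega$. As $u_k\ge u$, \eqref{eq:strict} shows that minimum points $x_k$ of $u_k-\tilde\psi$ on $B$ tend to $x$. They eventually lie on $\partial\Omega_k$, since $u_k-\tilde\psi$ is strictly superharmonic elsewhere. So $\tilde\psi-\tilde\psi(x_k)$ is a test function for $\Omega_k$, and lower semicontinuity gives $\Phi_-(x,\nu)\le\ell/\theta$. Hence $\Omega$ is admissible.

If $\Omega'\supset A$ is admissible, the component of $\Omega\cap\Omega'$ containing $A$ equals $\Omega$, by the minimality of $g'(0)$ and the Schwarz lemma. Thus $\Omega\subset\Omega'$.

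(c) Choose $r>0$ with $\Phi_-\ge r$ on $\{|w|<r\}\times\T$, and let $d=\dist(0,\partial\Omega)$. At a nearest boundary point $\log(d/|w|)$ is a test function with $\ell=d$. So $d<r$ is impossible.
\end{proof}

Part (d) needs two tools, which we use again in Section \ref{sec:cut}.

\begin{lemma}\label{lem:saddle}
Let $h$ be continuous with values in $(-\infty,\infty]$ and superharmonic on a domain conformally equivalent to $\D$. Suppose that $h$ is harmonic and not identically zero near $b$, and that $h(b)=0$, $\nabla h(b)=0$. Then $b$ lies on the boundary of at least two components of $\{h>0\}$.
\end{lemma}

\begin{proof}
Near $b$ there are at least two sectors where $h>0$, alternating with sectors where $h<0$. If two positive sectors lay in one component, there would be a Jordan curve through $b$ on which $h\ge0$, with negative values of $h$ on both sides. This contradicts the minimum principle.
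\end{proof}

\subsection*{Corner barriers}

Fix $\Omega$, a boundary triple $(w_0,\nu_0,\ell)=\lim\tau(w_n,\nabla u(w_n))$ of its Riemann map, a neighborhood $U$ of $(w_0,\nu_0)$, and $0<\eps<1/2$.

\smallskip\noindent\emph{The coordinate.} Put $\zeta=m(w):=-\bar\nu_0w_0(w-w_0)/w$. Then $m(0)=\infty$, $m(w_0)=0$ and $m'(w_0)=-\bar\nu_0$. Let $\Omega_\infty=m(\Omega)$, $u_\infty=u\circ m^{-1}$ (zero off $\Omega_\infty$) and $\zeta_n=m(w_n)$. We have
\[
\zeta_n\to0,\qquad \arg\nabla u_\infty(\zeta_n)\to0,\qquad p_n:=|\nabla u_\infty(\zeta_n)|\to1/\ell .
\]
Moreover,
\begin{equation}\label{eq:small}
u_\infty/|\nabla u_\infty|\to0\quad\text{uniformly in $\Omega_\infty$ as } u_\infty\to0 .
\end{equation}
Indeed, let $F$ map $\{|z|>1\}$ conformally onto $\Omega_\infty$, fixing $\infty$. The quotient equals $|zF'(z)|\log|z|$. By the mean value inequality, $\pi(|z|-1)^2|F'(z)|^2$ is at most the area of $F(\{1<|z'|<2|z|-1\})$, which tends to $0$ as $|z|\to1$.

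\smallskip\noindent\emph{The corner.} Fix a small $\delta>0$ such that $(w_0,\nu_0e^{is})$ is interior to $U$ for $|s|\le\delta$. Choose $\beta\ne1$, on a prescribed side of $1$, with
\[
|\beta-1|<1/10,\qquad |\beta-1|\pi/\beta<\delta,\qquad |4^{1-\beta}-1|<\eps/2 .
\]
The set $\partial\Omega_\infty$ is closed and nowhere dense. By Baire's theorem we may therefore also require that each of the rays $\arg\zeta=\pm\pi/(2\beta)$ contains points outside $\partial\Omega_\infty$ arbitrarily near $0$.

Consider the triangle with vertices $0$ and $e^{\pm i\pi/(2\beta)}$. If $\beta>1$, let $D$ be its interior and $G$ a Green's function of $D$ with any pole. If $\beta<1$, let $D$ be its exterior and $G$ the Green's function with pole $\infty$. Extend $G$ by zero. In both cases $D$ coincides near $0$ with the sector $|\arg\zeta|<\pi/(2\beta)$. By reflection, $G=\Re F_0(\zeta^\beta)$ there, where $F_0$ is holomorphic near $0$, $F_0(0)=0$ and $k:=F_0'(0)>0$. Hence, as $\zeta\to0$ in $D$,
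\begin{equation}\label{eq:asymp}
G\sim k\Re\zeta^\beta,\qquad \nabla G\sim k\beta\,\overline{\zeta^{\beta-1}},\qquad G_{\zeta\zeta}/G_\zeta\sim(\beta-1)/\zeta .
\end{equation}
In particular, for small $\zeta$ and small $b>0$, the inequality $G(\zeta)\ge G(b)/2$ forces $|\zeta|\ge b/4$. So for small $\rho>0$, all $\zeta\in D$ with $|\zeta|\le6\rho$ and all $0<b\le\rho$,
\begin{equation}\label{eq:corner}
|\arg\nabla G(\zeta)|<\delta,\qquad
G(\zeta)\ge\frac{G(b)}2\ \Longrightarrow\
\frac{|\nabla G(\zeta)|}{|\nabla G(b)|}\
\begin{cases}\ge1-\eps&(\beta>1),\\ \le1+\eps&(\beta<1).\end{cases}
\end{equation}

\smallskip\noindent\emph{The gates.} On the two rays choose points $a_\pm\notin\partial\Omega_\infty$ with $0<|a_\pm|<\rho$. Let $\sigma_\pm$ be the closed gradient lines of $G$ that run from $a_\pm$ to the level $G=\kappa$. They divide $\{0<G<\kappa\}$ into two components. Let $R$ be the one with $0$ on its boundary. Fix $\kappa>0$ so small that
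\[
\overline R\subset\{|\zeta|<\rho\},\qquad \sigma_\pm\cap\partial\Omega_\infty=\emptyset .
\]

\smallskip\noindent\emph{The barrier.} By \eqref{eq:small}, $s_n:=u_\infty(\zeta_n)/p_n\to0$. Let $b=b_n$ be $4s_n$ or $8s_n$. Compose $m$ with the rigid motion that takes $\zeta_n$ to $b$ and turns $\nabla u_\infty(\zeta_n)$ into the direction of $\nabla G(b)$. These motions tend to the identity. Call the composition $m_n$, let $\Omega_n=m_n(\Omega)$ and $u_n=u\circ m_n^{-1}$, and put
\[
c=\frac{p_n}{|\nabla G(b)|},\qquad t=G(b)-s_n|\nabla G(b)|,\qquad L=c\,(G-t).
\]
We suppress the dependence of $b,c,t,L$ on $n$. By \eqref{eq:asymp}, $G(b)/2\le t<G(b)$ for large $n$. The function $u_n-L$ vanishes at $b$ together with its gradient. The last relation in \eqref{eq:asymp} shows that $|L_{\zeta\zeta}/L_\zeta|(b)$ differs for the two choices of $b$, whereas the corresponding quantity for $u_n$ does not. We choose $b$ so that $u_n\not\equiv L$ near $b$.

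A gradient $q$ at $\zeta=m_n(w)$ corresponds in the original plane to the triple
\[
\tau_n(\zeta,q):=\tau\big(w,\overline{m_n'(w)}\,q\big).
\]
If $\rho$ was taken small enough, the following hold for all large $n$.
\begin{itemize}
\item[(B1)] $b\in R\cap\Omega_n$ and $0<t<G(b)\to0$. The function $u_n-L$ is harmonic and not identically zero near $b$, and vanishes at $b$ with its gradient.
\item[(B2)] For $|\zeta|\le6\rho$, the third entry of $\tau_n(\zeta,q)$ lies between $(1-\eps)/|q|$ and $(1+\eps)/|q|$. If $|\arg q|<\delta$, the first two entries form a point of $U$.
\item[(B3)] On $\{|\zeta|\le6\rho,\ G\ge t\}$ we have $|\arg\nabla L|<\delta$. There $|\nabla L|\ge(1-\eps)p_n$ if $\beta>1$, and $|\nabla L|\le(1+\eps)p_n$ if $\beta<1$.
\item[(B4)] $c\to\infty$ if $\beta>1$ and $\ell<\infty$, while $c\to0$ if $\beta<1$ and $\ell>0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:super} (d)]
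Let $\Omega$ be admissible and $(w_0,\nu_0,\ell)$ a boundary triple. We may assume $\ell<\infty$. Use the construction with $\beta>1$ and $n$ large. The function $h=L-u_n$ is superharmonic in the triangle $D$. By Lemma \ref{lem:saddle} there is a component $N$ of $\{h>0\}$ that has $b$ on its boundary and does not contain the pole of $G$.

We have $0\le u_n\le C$ on $D$, with $C$ independent of $n$. The set $\{G>t+C/c\}$ is connected, contains the pole, and lies in $\{h>0\}$. Hence $t<G\le t+C/c<\kappa$ on $N$. On $\sigma_\pm$ the gradients of $u_n$ are uniformly bounded, because $u_\infty$ is harmonic near $\sigma_\pm$, while $|\nabla G|$ has a positive lower bound. Since $c\to\infty$, the function $h$ increases with $G$ along $\sigma_\pm$. If $N$ met $\sigma_\pm$, it would thus reach the level $\kappa$. So it does not, and $N\subset R$.

As $h=0$ on $\partial N$, the set where $h$ attains its maximum over $\overline N$ is a compact subset of $N$. Let $x$ be a boundary point of this set. Then $h$ is not harmonic near $x$, so $x\in\partial\Omega_n$. Thus $L-L(x)$ is a test function at $x$. By (B2), (B3) and admissibility,
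\[
\inf_U\Phi_-\le\frac{1+\eps}{(1-\eps)p_n}.
\]
Let $n\to\infty$, then let $\eps\to0$ and shrink $U$. This gives $\Phi_-(w_0,\nu_0)\le\ell$.
\end{proof}

\section{Cuts and subsolutions}\label{sec:cut}

The next theorem is the core of the paper.

\begin{theorem}\label{thm:cut}
Let $\Phi:\C\times\T\to[0,\infty]$ be arbitrary, and let $\Omega$ be an admissible domain whose Riemann map is not a subsolution.
\begin{itemize}
\item[(a)] There is an admissible domain $\Omega'\subsetneq\Omega$.
\item[(b)] If \eqref{eq:H} holds, $\Omega'$ can be chosen to contain $f(\D)$ for every subsolution $f$ with $f(\D)\subset\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Take a boundary triple with $\ell>\Phi_+(w_0,\nu_0)$. Choose a compact neighborhood $U$ of $(w_0,\nu_0)$ and numbers $\lambda$, $\eps$ with
\[
\max_U\Phi_+<\lambda<\frac{1-\eps}{1+\eps}\,\ell .
\]
Use the corner barriers with $\beta<1$. All statements below are for large $n$. We have $c\to0$, and (B2) and (B3) give
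\begin{equation}\label{eq:good}
\tau_n\big(\zeta,\theta\nabla L(\zeta')\big)\in U\times[\lambda,\infty)
\qquad\text{if } |\zeta|,|\zeta'|\le6\rho,\ \ G(\zeta')\ge t,\ \ 0<\theta\le1 .
\end{equation}

\smallskip\noindent\emph{Step 1: the set $N$.}
Let $V$ be the component of $\Omega_n\cap\{G>t\}$ containing $b$. Put $\tilde L=L$ on $V$ and $\tilde L=0$ on $\Omega_n\setminus V$. This function is continuous and subharmonic in $\Omega_n\setminus\{\infty\}$. Let $h=u_n-\tilde L$, and note that $h>0$ on $\Omega_n\setminus V$.

Both $G$ and $u_n$ differ from $\log^+|\zeta|$ by uniformly bounded functions, so $G\le u_n+C$. For $c<1/2$ this gives $h\ge u_n/2-Cc$. Thus $h$ is superharmonic on $\Omega_n$, with $h(\infty)=+\infty$. By Lemma \ref{lem:saddle} there is a component $N$ of $\{h>0\}$ with $b\in\partial N$ and $\infty\notin N$. The set $\{u_n>2Cc\}$ is connected, contains $\infty$ and lies in $\{h>0\}$. Hence $N$ is bounded and
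\[
\mu:=\max_{\overline N}u_n\le2Cc\to0 .
\]
Near a compact set disjoint from $\partial\Omega_\infty$, the function $u_\infty$ omits some interval $(0,s)$. Since $0<u_n\le\mu$ on $N$, it follows that
\begin{equation}\label{eq:avoid}
\text{a fixed compact subset of $\C\setminus\partial\Omega_\infty$ does not meet $N$ for large $n$.}
\end{equation}

\smallskip\noindent\emph{Step 2: $\mu=o(c)$.}
The maximum $\mu$ is attained at a point $y\in\partial N\cap\Omega_n$. There $h(y)=0$, so $y\in V$ and $L(y)=\mu$. We claim that $|\nabla u_n(y)|\le|\nabla L(y)|$. Otherwise $h$ has a positive derivative at $y$ in the direction of $\nabla u_n(y)$. Then $\{h>0\}$ is connected near $y$, and a short step in this direction enters $N$ and increases $u_n$, which is impossible.

Let $d=\dist(y,\{G\le t\})$. Harnack's inequality gives $d\,|\nabla L(y)|\le2L(y)$. Hence $d\le2u_n(y)/|\nabla u_n(y)|$, which tends to $0$ by \eqref{eq:small}. As $G$ is uniformly continuous on $\C$, we obtain $\mu/c=G(y)-t\to0$.

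\smallskip\noindent\emph{Step 3: $N\cap V\subset R$.}
Every component of $\{h>0\}$ has a boundary point in $\Omega_n$. That point lies in $V$, so the component meets $V$. The union $V'$ of $V$ and all components other than $N$ is therefore a domain, and
\[
N\cup V'=\Omega_n,\qquad N\cap V'=N\cap V .
\]
Two domains whose union is simply connected have connected intersection, by the Mayer--Vietoris sequence. So $N\cap V$ is connected. On this set $t<G<t+\mu/c<\kappa$ by Step 2. It misses $\sigma_\pm$ by \eqref{eq:avoid}, and it has $b\in R$ on its boundary. Hence it lies in $R$.

\smallskip\noindent\emph{Step 4: the cut.}
Let $\Gamma=N\cap\partial V$. It lies in $\overline R$ and on the analytic Jordan curve $\{G=t\}$. It is not empty, for otherwise $N\subset V$, and $u_n-L$ would be positive and harmonic in $N$ with boundary values $\le0$.

Since $\partial N\cap\Omega_n\subset V$, the sets $\Gamma$ and $N\setminus V$ are closed in $\Omega_n$. The set $\Gamma$ is also open in the curve $\{G=t\}$, because near a point of $\Gamma$ the domain $V$ fills one side of the curve. It is not the whole curve, as it misses $\sigma_\pm$. So $\Gamma$ is a union of open arcs with endpoints on $\partial\Omega_n$. The complement of $\Omega_n\setminus\Gamma$ is thus connected, and the component $\Omega_n'$ of $\Omega_n\setminus\Gamma$ containing $\infty$ is simply connected. The boundary of $N\setminus V$ relative to $\Omega_n$ is $\Gamma$, so $\Omega_n'$ does not meet $N\setminus V$. Put $\Omega'=m_n^{-1}(\Omega_n')\subsetneq\Omega$.

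\smallskip\noindent\emph{Step 5: $\Omega'$ is admissible.}
Let $u'\le u_n$ be the Green's function of $\Omega_n'$ with pole $\infty$. We have $\partial\Omega_n'\subset\partial\Omega_n\cup\Gamma$. A test function at a point of $\partial\Omega_n$ is also one for $\Omega_n$, so only points $x\in\Gamma$ need attention.

On the boundary of $N\cap V$ either $u'=0\le L$ or $u'\le u_n=L$. By the maximum principle $u'\le L$ in $N\cap V$. Also $u'=0$ on $N\setminus V$. Thus a test function $\psi$ at $x$ satisfies $\psi\le\max(L,0)$ near $x$, and $\psi(x)=L(x)=0$. This forces $\nabla\psi(x)=\theta\nabla L(x)$ with $0<\theta\le1$. By \eqref{eq:good} the contact triple lies in $U\times[\lambda,\infty)$, and $\Phi_-<\lambda$ on $U$.
\end{proof}

\begin{proof}[Proof of (b)]
Since $\Phi_+(w_0,\nu_0)<\infty$, condition \eqref{eq:H} and upper semicontinuity give a number $M>0$ and a compact neighborhood $W$ of $w_0$ with $\Phi_+\le M$ on $W\times\T$. In the proof of (a) take $U\subset W\times\T$. Choose $a_0$ and $\eta>0$ such that $\rho+2\eta<|a_0|<2\rho$ and the disk $|\zeta-a_0|\le2\eta$ misses $\partial\Omega_\infty$. By \eqref{eq:avoid} and Step 2 we can fix $n$ so large that $N$ misses this disk and
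\begin{equation}\label{eq:mu}
\mu<\frac{\eta\log2}{4M},\qquad \mu<\min_{|\zeta-3\rho|\le2\rho}L .
\end{equation}

Let $f$ be a subsolution with $f(\D)\subset\Omega$, and suppose that $f(\D)\not\subset\Omega'$. Put $\varphi=m_n\circ f$. Then $\varphi(z_0)\in\Gamma$ for some $z_0$. Fix $r$ with $|z_0|<r<1$ and let $v(z)=\log(r/|z|)$. By the Schwarz lemma, $v<u_n\circ\varphi$ on $\D\setminus\{0\}$. Let $O$ be the component containing $z_0$ of
\[
\{z:\ 0<|z|<r,\ \ \varphi(z)\in N,\ \ v(z)>\tilde L(\varphi(z))\},
\]
and let $X=\varphi(\overline O)$. As $N$ is bounded, $0\notin\overline O$. On $\overline O$ we have $u_n\circ\varphi>v\ge\tilde L\circ\varphi$, so $X\subset N$ and $v<\mu$ there. Call $z\in\partial O$ an \emph{inner} point if $|z|<r$. Inner points exist. At each of them $v=\tilde L\circ\varphi>0$, and so $\varphi(z)\in N\cap V$.

\smallskip\noindent\emph{Claim.} Let $\psi$ be continuous on $X$ and harmonic near each point of $X$ where $\psi\ge0$. Suppose that $\psi>L$ on $\overline{N\cap V}$ and that
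\[
I(\psi):=\min_{\overline O}\,(\psi\circ\varphi-v)=0 .
\]
Then there are $z\in\overline O$ with $|z|=r$ and $\theta\in(0,1]$ such that $\psi(\varphi(z))=0$ and
\begin{equation}\label{eq:touch}
\big(f(z),\nu_f(z),|zf'(z)|\big)=\tau_n\big(\varphi(z),\theta\nabla\psi(\varphi(z))\big).
\end{equation}

Indeed, $\psi\circ\varphi-v$ is harmonic in $O$ and positive at inner points. So it vanishes only at points with $|z|=r$. At such a zero $\psi(\varphi(z))=0$, whence $\varphi(z)\in N\setminus\overline{N\cap V}$. Then $\tilde L=0$ near $\varphi(z)$, and $O$ contains all points near $z$ of modulus less than $r$. Hence $\nabla(\psi\circ\varphi)(z)=\theta^{-1}\nabla v(z)$ with $0<\theta\le1$, which is \eqref{eq:touch}.

\smallskip\noindent\emph{Case 1: $X$ meets the circle $|\zeta|=|a_0|$.} For $a$ on this circle put
\[
\psi_a(\zeta)=\frac{\eta}{4M}\log\max\Big(\frac{|\zeta-a|}{\eta},\frac12\Big).
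\]
By \eqref{eq:mu}, $\psi_a>\mu$ where $|\zeta-a|\ge2\eta$. So $\psi_a>L$ on $\overline{N\cap V}$, and $I(\psi_{a_0})>0$. On the other hand $I(\psi_a)<0$ if $a\in X$. By continuity $I(\psi_a)=0$ for some $a$. The Claim and (B2) give a point with $|z|=r$, $f(z)\in W$ and $|zf'(z)|\ge2M$.

\smallskip\noindent\emph{Case 2: $X$ misses this circle.} Since $X$ is connected and meets $R$, it lies in $\{|\zeta|<2\rho\}$. Put $\psi_s(\zeta)=L(\zeta+s)$ for $0\le s\le3\rho$. By \eqref{eq:corner}, $G$ increases strictly along horizontal segments in $D\cap\{|\zeta|\le6\rho\}$. So $\psi_s>L$ on $\overline{N\cap V}$ for $s>0$. We have $I(\psi_0)\le-v(z_0)<0$, and $I(\psi_{3\rho})>0$ by \eqref{eq:mu}. Thus $I(\psi_s)=0$ for some $s>0$. The Claim and \eqref{eq:good} give a point with $|z|=r$, $(f(z),\nu_f(z))\in U$ and $|zf'(z)|\ge\lambda$.

\smallskip
One of the two cases occurs for a sequence $r\to1$. So $f$ has a boundary triple in $W\times\T\times[2M,\infty]$ or in $U\times[\lambda,\infty]$. Both are impossible for a subsolution.
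\end{proof}

\section{Solutions}\label{sec:sol}

The words \emph{smallest} and \emph{largest} refer to inclusion of image domains.

\subsection{The minimal univalent solution}

\begin{theorem}\label{thm:min}
Let $\Phi:\C\times\T\to[0,\infty]$ be any function satisfying \eqref{eq:P}. Then \eqref{eq:problem} has a univalent solution if and only if it has a univalent supersolution. In that case there is a smallest univalent supersolution $g^*$, and $g^*$ is a solution.
\end{theorem}

\begin{proof}
Suppose there is a univalent supersolution. By Theorem \ref{thm:super} there is a smallest admissible domain, and its Riemann map $g^*$ is the smallest univalent supersolution. By Theorem \ref{thm:cut}~(a), $g^*$ is a subsolution. The converse is trivial.
\end{proof}

For instance, it suffices that $\Phi_-(r\nu,\nu)\le r$ for a single $r>0$ and all $\nu$, since then $rz$ is a supersolution. The theorem also allows unbounded supersolutions and solutions.

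\subsection{The maximal univalent solution}

\begin{theorem}\label{thm:max}
Let $\Phi:\C\times\T\to[0,\infty]$ satisfy \eqref{eq:H}, and let $g$ be a univalent supersolution. Let $\mathcal F$ be a nonempty family of subsolutions, not necessarily univalent, with images in $g(\D)$. Then there is a smallest univalent supersolution whose image contains $f(\D)$ for all $f\in\mathcal F$, and it is a solution.

In particular, if some subsolution has its image in $g(\D)$, then there is a univalent solution $f^*$ with $f(\D)\subset f^*(\D)\subset g(\D)$ for all such subsolutions $f$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:super} there is a smallest admissible domain containing $\bigcup_{f\in\mathcal F}f(\D)$. It lies in $g(\D)$, and its Riemann map is the required supersolution. By Theorem \ref{thm:cut}~(b) this map is a subsolution.
\end{proof}

For bounded data the auxiliary function $g$ is not needed.

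\begin{lemma}\label{lem:bounded}
If $\Phi\le M<\infty$, then every subsolution satisfies $|f'|\le M$ in $\D$.
\end{lemma}

\begin{proof}
A holomorphic function on $\D$ cannot tend to $\infty$ uniformly at $\T$. So $|f(z_n)|\le C$ for some $C$ and some sequence with $|z_n|\to1$. Since $f$ is a subsolution, there is $r<1$ such that $|f'|\le M+1$ wherever $|z|>r$ and $|f|\le C+5(M+1)$. Any two points of the annulus $r<|z|<1$ can be joined in it by a path of length less than $5$. Starting from some $z_n$, we find that $|f|<C+5(M+1)$ on the annulus. Thus $f$ is bounded, so $\limsup_{|z|\to1}|f'(z)|\le M$, and the maximum principle applies.
\end{proof}

\begin{theorem}\label{thm:jordan}
Let $\Phi$ be bounded and satisfy \eqref{eq:P}. Then there is a univalent solution $f^*$ whose image contains the image of every subsolution. It extends to an injective Lipschitz map on $\overline\D$, so $f^*(\D)$ is a Jordan domain with rectifiable boundary.
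\end{theorem}

\begin{proof}
Let $\Phi\le M$. Then $Mz$ is a supersolution, and $rz$ is a subsolution for small $r$. Theorem \ref{thm:max} and Lemma \ref{lem:bounded} give $f=f^*$ and its Lipschitz extension. Put $\Omega=f(\D)$, and suppose that $f(\xi_1)=f(\xi_2)=x$ for two distinct points of $\T$. We construct a larger subsolution.

The image of the chord $[\xi_1,\xi_2]$ is a Jordan curve $J\subset\Omega\cup\{x\}$. The two parts into which the chord divides $\D$ are mapped to different sides of $J$. Let $\alpha\subset\T$ be the open arc bordering the part mapped outside, and put $\hat\Omega=\Omega\cup\operatorname{int}J$. The complement of $\Omega$ on the sphere is connected and meets $J$ only at $x$, so it remains connected when $\operatorname{int}J$ is removed. Thus $\hat\Omega$ is simply connected. Its boundary is the curve $f(\overline\alpha)$. The other arc is mapped into $\operatorname{int}J\cup\{x\}$, and $f$ is not constant on it, so $\hat\Omega\supsetneq\Omega$. By Carath\'eodory's continuity theorem the Riemann map $\hat f$ of $\hat\Omega$ is continuous on $\overline\D$.

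The function $\omega=\hat f^{-1}\circ f$ satisfies $|\omega|\to1$ at $\alpha$. So it extends analytically across $\alpha$, and the Schwarz lemma gives $\xi\omega'(\xi)/\omega(\xi)\ge1$ there. We have
\[
\omega(z)\hat f'(\omega(z))=zf'(z)\,\frac{\omega(z)}{z\omega'(z)} .
\]
Hence each boundary triple of $\hat f$ at a point of $\omega(\alpha)$ has the form $(w,\nu,\theta\ell)$, where $\theta\le1$ and $(w,\nu,\ell)$ is a boundary triple of $f$. It therefore satisfies the subsolution inequality.

If $\xi\in\T$ and $\hat f(\xi)\ne x$, then $\hat f(\xi)$ lies outside $J$. Nearby values of $\hat f$ are then values of $f$ at points that can accumulate only on $\alpha$, so $\xi\in\omega(\alpha)$. Such points $\xi$ are dense in $\T$, and $\omega(\alpha)$ is connected. So $\omega(\alpha)$ omits at most one point $\xi_0$ of $\T$, and $\hat f(\xi_0)=x$. It follows that $\hat f$ is Lipschitz on $\T$, and hence $\hat f'$ is bounded in $\D$.

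Suppose that $\hat f$ has a boundary triple $(x,\nu,\ell)$ at $\xi_0$ with $\Phi_+(x,\nu)<\lambda<\ell$. Define
\[
h(q)=\max\big(\Re(\bar\nu q)^k-\lambda^k,\,0\big)\quad\text{if } |\arg(\bar\nu q)|<\pi/(2k),
\]
and $h(q)=0$ otherwise. This function is continuous and subharmonic on $\C$. For large $k$, upper semicontinuity shows that the bounded subharmonic function $h(z\hat f'(z))$ tends to $0$ at all points of $\T\setminus\{\xi_0\}$ near $\xi_0$. It then tends to $0$ at $\xi_0$ too, contradicting $h(\ell\nu)>0$. So $\hat f$ is a subsolution, against the maximality of $f$.
\end{proof}

\begin{remark}
Maximality matters here even for Beurling's data. The function $e^{\pi z}-1$ is a univalent solution of \eqref{eq:classical} if $\Phi(w)=\pi|w+1|$ for $e^{-\pi}\le|w+1|\le e^\pi$, and it takes the same value at $i$ and $-i$. So the Jordan property stated in \cite[Corollary 4.5]{BKRW} for all univalent solutions does not hold in that generality.
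\end{remark}

\begin{corollary}\label{cor:K}
Let $K\subset\C^2$ be a bounded open set containing $(0,0)$, such that $(w,sq)\in K$ whenever $(w,q)\in K$ and $0\le s\le1$. Then there is a conformal map $f\in\HH$ onto a Jordan domain with
\[
\lim_{|z|\to1}\dist\big((f(z),zf'(z)),\partial K\big)=0 .
\]
\end{corollary}

\begin{proof}
We have $K=\{(w,s\nu):0\le s<\Phi(w,\nu)\}$ with a bounded lower semicontinuous $\Phi$ satisfying \eqref{eq:P}. Let $(w,\nu,\ell)$ be a boundary triple of $f=f^*$. Since $\ell\ge\Phi(w,\nu)$, the point $(w,\ell\nu)$ is not in $K$. Since $\ell\le\Phi_+(w,\nu)$, it is in $\overline K$, unless $\ell=0$ and all fibres of $K$ near $w$ are empty. In that case $f'$ would tend to $0$ on an arc of $\T$, which is impossible.
\end{proof}

\subsection{Regularity of solutions}

\begin{theorem}\label{thm:reg}
Let $\Phi:\C\times\T\to(0,\infty)$ be locally Lipschitz, and let $f$ be a bounded univalent solution. Then $f\in C^{1,\gamma}(\overline\D)$ for some $\gamma>0$, the derivative $f'$ has no zeros in $\overline\D$, and \eqref{eq:problem} holds at every point of $\T$. If $\Phi\in C^{k,\alpha}$ with $k\ge1$ and $0<\alpha<1$, then $f\in C^{k+1,\alpha}(\overline\D)$.
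\end{theorem}

\begin{proof}
In the annulus $1/2<|z|<1$ put
\[
A=\log|zf'|,\qquad E=|\nabla A|,\qquad P=A-\log\Phi(f,\nu_f).
\]
As $f$ is a solution, $P\to0$ uniformly at $\T$ and $f'$ is bounded. The function $\nu_f$ is constant along the gradient lines of the harmonic function $A$. Therefore, almost everywhere,
\[
\nabla P\cdot\nabla A\ge E^2-CE,\qquad |\nabla P|\le C(E+1).
\]
Let $\chi$ be a cutoff function supported near a point $\xi\in\T$. For $s>0$ the function $\chi^2\operatorname{sgn}(P)(|P|-s)^+$ has compact support in the annulus. Testing $\Delta A=0$ with it and using Young's inequality, we get
\[
\int_{\{|P|>s\}}\chi^2E^2\le C\int_\D\big(\chi^2+|\nabla\chi|^2P^2\big).
\]
Let $s\to0$. Almost everywhere on $\{P=0\}$ we have $\nabla P=0$ and hence $E\le C$. So the estimate holds with the left side taken over $\D$.

Put $e(r)=\int_{\D\cap\{|z-\xi|<r\}}E^2$. On each arc $\D\cap\{|z-\xi|=s\}$ the function $P$ vanishes at the endpoints. Poincar\'e's inequality on these arcs yields
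\[
e(r)\le C\big(e(2r)-e(r)\big)+Cr^2,\qquad\text{so}\qquad e(r)\le\tfrac{C}{C+1}\,e(2r)+r^2 .
\]
This is Widman's hole-filling inequality. By iteration $e(r)=O(r^{2\gamma})$ for some $\gamma\in(0,1)$, uniformly in $\xi$. Since $E=|(\log zf')'|$, the mean value inequality gives $E(z)=O((1-|z|)^{\gamma-1})$. By the Hardy--Littlewood theorem $\log f'\in C^{\gamma}(\overline\D)$, which proves the first assertion.

For the second we use Chirka's theorem \cite{Chi}: a holomorphic map $\D\to\C^2$, continuous on $\overline\D$, that sends $\T$ into a totally real submanifold of class $C^s$, with $s>1$ not an integer, belongs to $C^s(\overline\D)$. The map $z\mapsto(z,zf'(z))$ sends $\T$ into the totally real torus
\[
\{(\xi,\Phi(f(\xi),\nu)\,\nu):\ \xi,\nu\in\T\}.
\]
If $f\in C^s(\overline\D)$, this torus is of class $C^{s'}$ with $s'=\min(s,k+\alpha)$, and so $f\in C^{s'+1}(\overline\D)$. Start with $s=1+\gamma$ and iterate.
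\end{proof}

\section{Appendix}

The first example shows that \eqref{eq:H} cannot be omitted from Theorem \ref{thm:max}.

\begin{example}
Write $w=x+iy$ and $x_k=k^{-1/3}$ for $k\ge1$. Let $\Omega$ be the square $|x|,|y|<2$ with the vertical slits $\{x=0,\ y\ge1\}$ and $\{x=\pm x_k,\ y\ge1\}$ removed. Put
\[
Z=\{(w,\nu):\ |w-i|<1/2,\ |\nu-i|<1/2\}.
\]
Let $\Phi=\infty$ on $(\Omega\times\T)\setminus Z$ and $\Phi=0$ elsewhere. Then $\Phi_-=0$ over $\partial\Omega$, so the Riemann map $g$ of $\Omega$ is a supersolution. Also $\Phi_+=\infty$ on $(\overline\Omega\times\T)\setminus Z$.

For $k\ge2$ the polygonal domains
\[
\Omega_k=\Omega\setminus\{|x|\le x_k,\ y\ge1-x_k+|x|\}
\]
increase to $\Omega$. In the disk $|w-i|<1/2$ their edges have normals among $\pm1$, $e^{i\pi/4}$, $e^{3i\pi/4}$, all at distance more than $1/2$ from $i$. Their vertices in this disk have interior angles greater than $\pi$, so the derivative of the Riemann map tends to $0$ there. Hence the Riemann maps of the $\Omega_k$ are subsolutions. The conclusion of Theorem \ref{thm:max} would force $g$ to be a solution.

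However, $\dist(x+i,\partial\Omega)=O(x^4)$, and Koebe's distortion theorem gives $u\le C\dist(\cdot,\partial\Omega)^{1/2}$ away from $0$. So $u(x+i)=O(x^2)$. On the lower half of the disk $|w-i|<1/2$, the function $u$ is therefore at most a multiple of the harmonic function $x^2-(1-y)^2+(1-y)$. Thus $u(iy)\le C(1-y)$, and $|\nabla u(iy_n)|\le C$ for a sequence $y_n\uparrow1$. Here we used that, by symmetry, $\nabla u$ points straight down on the segment $(0,i)$. So $g$ has a boundary triple $(i,i,\ell)$ with $\ell>0=\Phi_+(i,i)$, and it is not a solution.
\end{example}

The second example shows that in Corollary \ref{cor:K} starlike fibres cannot be replaced by analytic Jordan domains, even for a product set. It uses the function with which Krzy\.z and Lewandowski \cite{KL} showed that the Alexander transform does not preserve univalence.

\begin{example}
The function $\varphi(z)=z(1-z)^{i-1}$ satisfies $\Re(e^{i\pi/4}z\varphi'/\varphi)>0$, so it is spirallike and univalent in $\D$. Fix $r$ with $1-e^{-2\pi}<r<1$. Let $K_0=\varphi(r\D)$, $M=\sup_{q\in K_0}|q|$ and $K=\{|w|<2M\}\times K_0$.

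Suppose that $f\in\HH$ is univalent and $(f,zf')\to\partial K$. The maximum principle gives $|f'|\le M$, so $|f|\le M$ and $zf'\to\partial K_0$. Since $zf'$ is bounded and has exactly one zero, the argument principle shows that it maps $\D$ conformally onto $K_0$. Hence $zf'(z)=\varphi(rz)$ and
\[
f(z)=i\big((1-rz)^i-1\big).
\]
This function vanishes both at $0$ and at $(1-e^{-2\pi})/r$, a contradiction.
\end{example}

\end{document}
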